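\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\theoremstyle{remark}
\newtheorem{question}[defin]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand\cee{\mathfrak{c}}
\newcommand\Z{\mathbb{Z}}
\newcommand\calP{\mathcal{P}}
\newcommand\calT{\mathcal{T}}

\begin{document}

\title[The Comfort--Ross theorem at uncountable cardinals]
{The Comfort--Ross product theorem at uncountable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54H11, 22A05; Secondary 54B10, 54D20, 03E55.}

\keywords{Topological group, pseudo-$\kappa$-compactness, Lindel\"of group,
weakly compact cardinal, coherent sequence}


\begin{abstract}
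We prove that if $\kappa$ is weakly compact, then every product of
pseudo-$\kappa$-compact topological groups is pseudo-$\kappa$-compact.
If $\kappa$ is regular, uncountable and not weakly compact in~$\mathrm L$,
then this fails even for the square of a Boolean group.
Under $\mathrm{V=L}$ we determine all cardinals to which the product theorem
of Comfort and Ross extends.
We also construct in ZFC, for each $n\ge1$, a group whose $n$th power is
Lindel\"of and whose next power contains a discrete family of $\cee$ non-empty
open sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

The product of two pseudocompact spaces need not be pseudocompact.
Comfort and Ross~\cite{CR} proved in 1966 that every product of pseudocompact
topological groups is pseudocompact.
Pseudocompactness is the case $\kappa=\omega$ of pseudo-$\kappa$-compactness,
and our problem is to find the cardinals~$\kappa$ for which their theorem
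remains true.

Earlier work concerns $\kappa=\omega_1$.
Hern\'andez and Tkachenko~\cite{HT} showed that the product of a
pseudo-$\omega_1$-compact $P$-group and a regular pseudo-$\omega_1$-compact
$P$-space is pseudo-$\omega_1$-compact.
Peng and Wu~\cite{PW} constructed a Lindel\"of group whose square is not normal.
In 2023 Reznichenko~\cite{Rez} obtained two Lindel\"of groups whose product is
not pseudo-$\omega_1$-compact; related pairs of Lindel\"of groups are due to
Sipacheva~\cite{Sip}.

As far as we know, it has remained open whether the theorem of Comfort and Ross
can hold at any regular uncountable cardinal, whether it can fail at a cardinal
above~$\cee$, and whether at~$\omega_1$ it can fail for the square of a single
group.
All three answers are affirmative.
In the constructible universe our results give a complete solution.

\begin{teo}\label{thm.L}
Assume $\mathrm{V=L}$ and let $\kappa$ be an infinite cardinal.
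Finite products of topological groups preserve pseudo-$\kappa$-compactness if
and only if $\kappa$ is~$\omega$, singular or weakly compact.
Arbitrary products preserve it if and only if $\kappa$ is~$\omega$ or weakly
compact.
\end{teo}

The product theorems and the counterexamples are proved in ZFC, under
hypotheses on~$\kappa$ alone. They also yield an exact consistency strength.

\begin{teo}\label{thm.con}
The existence of a regular uncountable~$\kappa$ such that the square of every
pseudo-$\kappa$-compact group is pseudo-$\kappa$-compact is equiconsistent with
the existence of a weakly compact cardinal.
\end{teo}

At $\omega_1$ no additional axiom is needed, and the failure can be placed at
any finite exponent greater than one.

\begin{teo}\label{thm.lind}
For every $n\ge1$ there is a Boolean topological group~$G$ such that $G^n$ is
Lindel\"of and $G^{n+1}$ contains a discrete family of $\cee$ non-empty clopen
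sets.
\end{teo}

We do not obtain a complete classification in ZFC.
The remaining cases are listed in the last section.

\subsection{Basic facts, notation and terminology}

All groups are Hausdorff.
We refer to~\cite{AT} for topological groups and to~\cite{Jech} for set theory.
A cardinal is \emph{weakly compact} if it is uncountable, strongly inaccessible
and has the tree property.

\begin{defin}
A space is \emph{pseudo-$\kappa$-compact} if all its locally finite families of
non-empty open sets have size less than~$\kappa$.
A point is a \emph{cluster point} of a family $(U_i:i\in I)$ if each of its
neighborhoods meets $U_i$ for infinitely many~$i$.
\end{defin}

Thus a space is pseudo-$\kappa$-compact exactly when every family of non-empty
open sets indexed by~$\kappa$ has a cluster point.
A space of Lindel\"of number at most~$\theta$ is pseudo-$\theta^+$-compact.

A group is \emph{$\theta$-narrow} if it is covered by at most $\theta$ left
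translates of each neighborhood of the identity.
Taking inverses, one may use right translates instead.
The following lemma is standard.

\begin{lem}\label{net}
Let $V$ be a symmetric open neighborhood of the identity in a group~$G$, and let
$R\subseteq G$ be maximal such that $r^{-1}r'\notin V^4$ for distinct
$r,r'\in R$.
Then $G=RV^4$ and $(rV:r\in R)$ is discrete.
In particular, a pseudo-$\kappa$-compact group is covered by fewer than $\kappa$
left translates, and by fewer than $\kappa$ right translates, of each
neighborhood of the identity.
\end{lem}

\begin{proof}
Maximality gives $G=RV^4$.
If $gV$ meets both $rV$ and $r'V$, then $r^{-1}r'\in V^4$, so $r=r'$.
\end{proof}

A \emph{sequence} is a function whose domain is an ordinal, called its length.
We write $s|\gamma$ for a restriction, and $s=^*t$ if $s$ and~$t$ have the same
domain and differ at finitely many places.
The elements of a partition are called \emph{cells}.

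\section{Weakly compact and strong limit cardinals}

This section contains the positive results.
The groups in it need not be Abelian.

\begin{lem}\label{classes}
Let $\kappa$ be a strong limit cardinal, $G$ a pseudo-$\kappa$-compact group and
$V$ a symmetric neighborhood of the identity.
The subsets of~$G$ can be divided into fewer than $\kappa$ classes so that
$Y\subseteq Y'V^2$ whenever $Y$ and~$Y'$ are in the same class.
The same holds with $V^2Y'$ in place of~$Y'V^2$.
\end{lem}

\begin{proof}
Write $G=RV$ with $|R|<\kappa$ and classify $Y$ by the set
$\{r\in R:rV\cap Y\ne\emptyset\}$.
If $y\in Y\cap rV$ and $y'\in Y'\cap rV$, then $y\in y'V^2$.
The second assertion is symmetric.
\end{proof}

We call these the \emph{right} and the \emph{left $V$-classes}, respectively.

The next lemma is an uncountable version of the sequential pseudocompactness of
pseudocompact groups \cite[Proposition~1.10]{AMPRT}.
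Lipparini~\cite{Lip} used the countable version to reprove the theorem of
Comfort and Ross.

\begin{lem}\label{converge}
Let $\kappa$ be weakly compact and let $(U_\alpha:\alpha<\kappa)$ be non-empty
open subsets of a pseudo-$\kappa$-compact group~$G$.
Then there are $A\in[\kappa]^\kappa$ and $g\in G$ such that every neighborhood
of~$g$ meets $U_\alpha$ for all but fewer than $\kappa$ many $\alpha\in A$.
\end{lem}

\begin{proof}
Choose points $x_\alpha$ and symmetric open neighborhoods $V_\alpha$ of the
identity with $x_\alpha V_\alpha^8\subseteq U_\alpha$.
For $\alpha<\beta$ put
\[
Q(\alpha,\beta)=x_\beta V_\beta V_\alpha^3V_\beta ,
\]
and let $c(\alpha,\beta)$ be the pair of right $V_\alpha$-classes of
$x_\beta V_\beta$ and $Q(\alpha,\beta)$.

Consider the sequences of length $\gamma<\kappa$ that equal
$(c(\alpha,\beta):\alpha<\gamma)$ for $\kappa$ many~$\beta$.
Since $\kappa$ is inaccessible, they form a tree of height~$\kappa$ whose levels
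have size less than~$\kappa$.
Let $f$ be the union of a cofinal branch.
By recursion we find $A\in[\kappa]^\kappa$ such that $c(\alpha,\beta)=f(\alpha)$
for all $\alpha<\beta$ in~$A$.
So, if $\alpha,\beta,\gamma\in A$ and $\alpha<\beta,\gamma$, then
\begin{equation}\label{homog}
x_\beta V_\beta\subseteq x_\gamma V_\gamma V_\alpha^2
\qquad\text{and}\qquad
Q(\alpha,\beta)\subseteq Q(\alpha,\gamma)V_\alpha^2 .
\end{equation}
For $\alpha\in A$ let
$D_\alpha=\bigcup\{Q(\alpha,\beta):\beta\in A,\ \beta>\alpha\}$.

We claim that $\bigcap_{\alpha\in A}\overline{D_\alpha}\ne\emptyset$.
Suppose otherwise.
For each $\beta\in A$ choose $a(\beta)\in A$ and an open set $W_\beta$ with
$x_\beta\in W_\beta\subseteq x_\beta V_\beta$ and
$W_\beta\cap D_{a(\beta)}=\emptyset$.
Take $A'\in[A]^\kappa$ such that $a(\beta)<\beta'$ for all $\beta<\beta'$
in~$A'$.
The family $(W_\beta:\beta\in A')$ has a cluster point~$h$.
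Let $\delta\le\kappa$ be least such that $h$ is a cluster point of
$(W_\beta:\beta\in A'\cap\delta)$.
By minimality $A'\cap\delta$ has no largest element, and
\begin{equation}\label{tail}
h\in\overline{\bigcup\{x_\beta V_\beta:\beta\in A,\ \beta>\alpha\}}
\qquad\text{for every }\alpha\in A\cap\delta .
\end{equation}
If $\delta=\kappa$, then $h$ belongs to every $\overline{D_\alpha}$, contrary to
our assumption.
If $\delta<\kappa$, fix $\gamma\in A\setminus\delta$.
By \eqref{homog} and~\eqref{tail}, for each $\alpha\in A\cap\delta$ we have
$h\in x_\gamma V_\gamma V_\alpha^3$, and hence
$hV_\gamma\subseteq Q(\alpha,\gamma)\subseteq D_\alpha$.
But $a(\beta)<\delta$ for every $\beta\in A'\cap\delta$, so $hV_\gamma$ misses
all these sets~$W_\beta$.
This contradicts the choice of~$\delta$ and proves the claim.

Fix $g\in\bigcap_{\alpha\in A}\overline{D_\alpha}$.
The second inclusion in~\eqref{homog} gives
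\[
g\in Q(\alpha,\beta)V_\alpha^3=x_\beta V_\beta V_\alpha^3V_\beta V_\alpha^3
\qquad\text{for all }\alpha<\beta\text{ in }A .
\]
Suppose that $g$ is not as required.
Then there is a symmetric neighborhood~$O$ of the identity such that
$O^6g\cap U_\alpha=\emptyset$ for $\kappa$ many $\alpha\in A$.
Among these we can find $\alpha<\beta$ such that $x_\alpha V_\alpha^k$ and
$x_\beta V_\beta^k$ are in the same left $O$-class for $k=1,4,5$.
Using these three values of~$k$ in turn, we get
\[
g\in x_\beta V_\beta V_\alpha^3V_\beta V_\alpha^3
\subseteq O^2x_\alpha V_\alpha^4V_\beta V_\alpha^3
\subseteq O^4x_\beta V_\beta^5V_\alpha^3
\subseteq O^6x_\alpha V_\alpha^8
\subseteq O^6U_\alpha .
\]
Thus $O^6g$ meets $U_\alpha$, a contradiction.
\end{proof}

\begin{teo}\label{thm.wc}
If $\kappa$ is weakly compact, then every product of pseudo-$\kappa$-compact
groups is pseudo-$\kappa$-compact.
\end{teo}

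\begin{proof}
Let $(U_\alpha:\alpha<\kappa)$ be non-empty basic open sets in
$\prod_{i\in I}G_i$.
We may assume that their supports form a $\Delta$-system with root~$J$.
Apply Lemma~\ref{converge} successively to the finitely many coordinates
in~$J$.
We obtain $A\in[\kappa]^\kappa$ and $g\in\prod_{i\in J}G_i$ such that each
neighborhood of~$g$ meets the projection of $U_\alpha$ for all but fewer than
$\kappa$ many $\alpha\in A$.
A finite subset of $I\setminus J$ meets only finitely many of the supports.
Hence every point of the product that extends~$g$ is a cluster point of the
family.
\end{proof}

For singular cardinals we need a known bound on cellularity
(see \cite[Chapter~5]{AT}). We recall its short proof.

\begin{lem}\label{cell}
If $\theta$ is infinite, then every disjoint family of non-empty open subsets of
a $\theta$-narrow group has size at most~$2^\theta$.
\end{lem}

\begin{proof}
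Let $U_\alpha$, for $\alpha<(2^\theta)^+$, be non-empty and open.
Choose $x_\alpha$ and a symmetric neighborhood $V_\alpha$ of the identity with
$x_\alpha V_\alpha^2\cup V_\alpha^2x_\alpha\subseteq U_\alpha$.
Fix covers of the group by left and by right translates of~$V_\alpha$, both
indexed by~$\theta$.
Color a pair $\alpha<\beta$ by the index of a left translate of $V_\alpha$
containing~$x_\beta$ and the index of a right translate of $V_\beta$
containing~$x_\alpha$.
The Erd\H os--Rado theorem gives a homogeneous triple $\alpha<\beta<\gamma$.
Then $x_\beta^{-1}x_\gamma\in V_\alpha^2$ and
$x_\alpha x_\beta^{-1}\in V_\gamma^2$, so
$x_\alpha x_\beta^{-1}x_\gamma\in U_\alpha\cap U_\gamma$.
\end{proof}

\begin{teo}\label{thm.sing}
Let $\kappa$ be singular.
Some product of $\cf\kappa$ pseudo-$\kappa$-compact groups is not
pseudo-$\kappa$-compact.
If $\kappa$ is a strong limit, then every finite product of
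pseudo-$\kappa$-compact groups is pseudo-$\kappa$-compact.
\end{teo}

\begin{proof}
Fix cardinals $\kappa_i<\kappa$, for $i<\cf\kappa$, with supremum~$\kappa$.
Take discrete groups $D=\{d_i:i<\cf\kappa\}$ of size $\cf\kappa$, enumerated
without repetitions, and $D_i$ of size~$\kappa_i$.
For $i<\cf\kappa$ and $d\in D_i$, consider the set of points of
$D\times\prod_iD_i$ whose $D$-coordinate is~$d_i$ and whose $D_i$-coordinate
is~$d$.
These sets form an open partition of size~$\kappa$, which proves the first
assertion.

Next we show that a pseudo-$\kappa$-compact group~$G$ is $\theta$-narrow for
some $\theta<\kappa$. Suppose it is not.
Let $U$ be non-empty and open, and choose $x$ and a symmetric open
neighborhood~$W$ of the identity with $xW^2\subseteq U$.
Write $G=SW$ with $|S|<\kappa$, and let $\theta$ be infinite with
$|S|\le\theta<\kappa$.
For a sufficiently small $V\subseteq W$, the set~$R$ of Lemma~\ref{net} has more
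than $\theta$ elements.
Hence so does $R\cap sW$ for some $s\in S$.
The sets $xs^{-1}rV$, for $r\in R\cap sW$, lie in~$U$ and form a discrete family
in~$G$.

So every non-empty open set contains families of non-empty open sets that are
discrete in~$G$ and have any prescribed size below~$\kappa$.
Take one such family $(U_i:i<\cf\kappa)$, and inside each $U_i$ take another of
size~$\kappa_i$.
The union of the latter families is discrete and has size~$\kappa$, a
contradiction.

It follows that a finite product of pseudo-$\kappa$-compact groups is
$\theta$-narrow for some infinite $\theta<\kappa$.
Suppose that it has a locally finite family of $\kappa$ non-empty open sets.
After shrinking, each member meets only finitely many others, so $\kappa$ of
them are pairwise disjoint.
If $\kappa$ is a strong limit, this contradicts Lemma~\ref{cell}.
\end{proof}

\section{Main ideas}\label{sec.ideas}

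We turn to the counterexamples.
For the rest of the paper we fix $n\ge1$, the vector space $E=\Z_2^{n+1}$ and a
basis $a_0,\dots,a_n$ of~$E$.
A \emph{hyperplane} is an $n$-dimensional subspace of~$E$.

Our groups consist of finite linear combinations of points of a space~$X$.
Points of a discrete open set $T\subseteq X$ may have any coefficient in~$E$,
while every other point takes its coefficients from one hyperplane.
Any $n$ vectors lie in a hyperplane, which will provide cluster points in the
$n$th power.
The $n+1$ basis vectors do not, which will provide a discrete family in the next
power.

Boolean groups topologized by open partitions of a tree-like space were used by
Gartside, Reznichenko and Sipacheva~\cite{GRS}, and later in~\cite{Sip}.
The aim of giving accumulation points to each linear combination of some
families, but not to the families jointly, is familiar from the countably compact
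group of Hart and van Mill~\cite{HvM}.

\begin{defin}
A \emph{frame} consists of a set $X$ of sequences, none of which is a proper
initial segment of another, a partition $X=T\cup B$ such that all elements
of~$B$ have limit length, and a hyperplane $S_b$ for each $b\in B$.
We put $S_y=E$ for $y\in T$.
\end{defin}

Fix a frame. For a sequence~$s$ let $[s]=\{x\in X:s\subseteq x\}$.
A set $U\subseteq X$ is open if for every $b\in U\cap B$ there is
$\gamma<\dom b$ with $[b|\gamma]\subseteq U$.
So the points of~$T$ are isolated.
A \emph{cone} is a set $[x|\gamma]$ with $x\in X$ and $\gamma<\dom x$.
Cones are open, because $x|\gamma$ is not itself an element of~$X$.

We write $u\chi_x$ for the function on~$X$ with value~$u$ at~$x$ and value~$0$
elsewhere.
If $g$ is finitely supported and $U\subseteq X$, we put
$\sigma_U(g)=\sum_{x\in U}g(x)$.

\begin{defin}
The \emph{group of the frame} is the group $G$ of all finitely supported
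$g:X\to E$ such that $g(x)\in S_x$ for every~$x$.
A neighborhood base at~$0$ is given by the subgroups
\[
N(\calP)=\{g\in G:\sigma_U(g)=0\text{ for all }U\in\calP\},
\]
where $\calP$ ranges over the partitions of~$X$ into open sets.
\end{defin}

Two open partitions have a common open refinement, so this defines a group
topology.
We identify $G^n$ with the group of finitely supported $w:X\to E^n$ such that
$w(x)\in S_x^n$ for every~$x$.
The following is immediate from the definition of $N(\calP)$.

\begin{lem}\label{move}
Suppose that $\sum_{j<m}u_j\chi_{x_j}$ and $\sum_{j<m}u_j\chi_{x'_j}$ belong
to~$G^n$, where $u_j\in E^n$.
If $x_j$ and $x'_j$ lie in the same cell of~$\calP$ for each~$j$, then the two
sums differ by an element of $N(\calP)^n$.\qed
\end{lem}

With each finite $F\subseteq X$ we associate an open partition~$\calP_F$.
Call a subset of~$X$ \emph{$F$-small} if it misses $F\cap T$ and contains at most
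one point of~$F$.
For $x\in F\cap T$ let $U_x=\{x\}$.
For any other $x\in X$ let $U_x=[x|\gamma]$, where $\gamma\le\dom x$ is least
such that $[x|\gamma]$ is $F$-small.
Such a~$\gamma$ exists because $[x]=\{x\}$.
If $x\in B$, then $\gamma<\dom x$, since $F$ is finite and $\dom x$ is a limit
ordinal.
So each $U_x$ is open.
By minimality, $x'\in U_x$ implies $U_{x'}=U_x$.
Therefore $\calP_F=\{U_x:x\in X\}$ is an open partition.
Its cells separate the points of~$F$, which shows that $G$ is Hausdorff.

Let $y\in T$ and $x\ne y$.
The cell of $\calP_{\{y\}}$ containing~$x$ is $[x|(\xi+1)]$, where $\xi$ is the
first place at which $x$ and~$y$ differ.
Consequently, for every $\gamma\le\dom y$, the set $[y|\gamma]$ is a union of
cells of~$\calP_{\{y\}}$.

\begin{lem}\label{discrete}
The clopen sets
\[
W_y=\prod_{i\le n}\bigl(a_i\chi_y+N(\calP_{\{y\}})\bigr),\qquad y\in T,
\]
form a discrete family in $G^{n+1}$.
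\end{lem}

\begin{proof}
Let $(g_0,\dots,g_n)\in G^{n+1}$ and let $F$ be the union of the supports of
the~$g_i$.
We show that $\prod_{i\le n}(g_i+N(\calP_F))$ misses $W_y$ for every
$y\in T\setminus F$.

Suppose that $(h_0,\dots,h_n)$ is a common point.
The cell~$U$ of~$\calP_F$ containing~$y$ has the form $[y|\gamma]$, so it is also
a union of cells of $\calP_{\{y\}}$. Hence
\[
\sigma_U(g_i)=\sigma_U(h_i)=\sigma_U(a_i\chi_y)=a_i\qquad(i\le n).
\]
But $U\cap F$ is empty or consists of one point $b\in B$.
So the vectors $\sigma_U(g_i)$ are all zero or all lie in the hyperplane~$S_b$,
which is impossible for a basis.

Thus the family is locally finite.
Taking $g_i=a_i\chi_z$ with $z\in T$, we see that $W_z$ misses $W_y$ for
$y\ne z$.
A locally finite disjoint family of closed sets is discrete.
\end{proof}

It remains to find frames in which $T$ is large and $G^n$ has the desired
property.

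\section{Constructing the examples}

We begin with the regular cardinals.

\begin{defin}
A family $(e_\alpha:\alpha<\kappa)$ of functions $e_\alpha:\alpha\to\omega$ is
\emph{coherent} if $e_\beta|\alpha=^*e_\alpha$ whenever $\alpha<\beta<\kappa$.
It is \emph{trivial} if there is $e:\kappa\to\omega$ such that
$e|\alpha=^*e_\alpha$ for all~$\alpha$.
\end{defin}

The following lemma is known; it comes from Todor\v cevi\'c's work on square
sequences~\cite{Tod87}, see also K\"onig~\cite{Kon}.
A proof of the form we need is given in the next section.

\begin{lem}\label{coherent}
If $\kappa$ is regular, uncountable and not weakly compact in~$\mathrm L$, then
there is a non-trivial coherent family $(e_\alpha:\alpha<\kappa)$.
\end{lem}

We add branch ends to the tree of such a family and control them by stationary
sets of lengths.
Spaces of this kind go back to Todor\v cevi\'c; see~\cite{Tod84}.
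Coherence allows us to treat finitely many branches at once.

\begin{teo}\label{thm.reg}
If $\kappa$ is regular, uncountable and not weakly compact in~$\mathrm L$, then
there is a Boolean group~$G$ such that $G^n$ is pseudo-$\kappa$-compact and
$G^{n+1}$ is not.
\end{teo}

\begin{proof}
Take $(e_\alpha:\alpha<\kappa)$ from Lemma~\ref{coherent} and let
$\calT=\{e_\alpha|\gamma:\gamma\le\alpha<\kappa\}$.
By coherence, the levels of this tree have size less than~$\kappa$.

Let $y_\alpha$ be $e_\alpha$ followed by the value~$-1$, and put
$T=\{y_\alpha:\alpha<\kappa\}$.
Let $B$ consist of all sequences $b\notin\calT$ of limit length less
than~$\kappa$ whose proper initial segments all lie in~$\calT$.
The set $X=T\cup B$ is disjoint from~$\calT$, while all proper initial segments
of its elements are in~$\calT$.
So none of its elements is a proper initial segment of another.
Note also that every cone meets~$T$.

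Let $\Phi$ be the set of functions from a finite subset of one level of~$\calT$
into the set of hyperplanes.
Since $|\Phi|=\kappa$, Solovay's theorem gives pairwise disjoint stationary sets
$\Sigma_\varphi\subseteq\{\delta<\kappa:\cf\delta=\omega\}$, for
$\varphi\in\Phi$.
If $b\in B$ has its length in $\Sigma_\varphi$ and extends some
$t\in\dom\varphi$, put $S_b=\varphi(t)$.
Choose the remaining hyperplanes $S_b$ arbitrarily.
Let $G$ be the group of this frame.
By Lemma~\ref{discrete}, $G^{n+1}$ is not pseudo-$\kappa$-compact.

Let $(O_\xi:\xi<\kappa)$ be non-empty open subsets of~$G^n$.
As $T$ is dense in~$X$, Lemma~\ref{move} gives $w_\xi\in O_\xi$ with support
in~$T$.
Apply the $\Delta$-system lemma to the supports.
After passing to a subfamily and reindexing, we may assume that
\[
w_\xi=r+\sum_{j<m}u_j\chi_{y_{\alpha(\xi,j)}},
\]
where $r\in G^n$, $m$ and the $u_j\in E^n$ do not depend on~$\xi$, and
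$\alpha(\xi,j)\ge\xi$ for all~$j$.
If $m=0$, then $r$ is a cluster point, so assume $m>0$.

For each limit ordinal~$\xi$, the functions $e_{\alpha(\xi,j)}$ all agree with
$e_\xi$ on a final segment of~$\xi$.
By Fodor's lemma and the size of the levels, there are a stationary set~$A$, an
ordinal $\eta<\min A$ and $t^*,t_0,\dots,t_{m-1}\in\calT$ of length~$\eta$ such
that, for all $\xi\in A$ and $j<m$,
\begin{equation}\label{tails}
e_\xi|\eta=t^*
\qquad\text{and}\qquad
e_{\alpha(\xi,j)}|\xi=t_j\cup\bigl(e_\xi|[\eta,\xi)\bigr).
\end{equation}
The $t_j$ need not be distinct.
For $t\in\{t_j:j<m\}$ let $\varphi(t)$ be a hyperplane containing the $n$ entries
of $\sum_{j:\,t_j=t}u_j$.
This defines $\varphi\in\Phi$.

Let $Z$ be the set of $s\in\calT$ that extend~$t^*$ and satisfy
$s\subseteq e_\xi$ for $\kappa$ many $\xi\in A$.
Then $t^*\in Z$.
Since $\kappa$ is regular and the levels are small, each $s\in Z$ has extensions
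in~$Z$ of all greater lengths below~$\kappa$.
It also has two incomparable extensions in~$Z$.
Otherwise the union of its extensions would be a function $e:\kappa\to\omega$
with all proper initial segments in~$\calT$, and the coherent family would be
trivial.
Hence there is a club of $\delta<\kappa$ such that every $s\in Z$ of length less
than~$\delta$ has two incomparable extensions in~$Z$ of length less
than~$\delta$.
Fix such a $\delta>\eta$ in~$\Sigma_\varphi$.

We choose $t^*=s_0\subseteq s_1\subseteq\cdots$ in~$Z$, with lengths less
than~$\delta$ and cofinal in~$\delta$, so that $s_{k+1}$ differs from~$e_\delta$
at some place outside $\dom s_k$.
This is possible because one of any two incomparable extensions of~$s_k$ has that
property.
Let $b=\bigcup_ks_k$ and, for $j<m$, let
\[
b_j=t_j\cup\bigl(b|[\eta,\delta)\bigr).
\]
If $\eta\le\gamma<\delta$, then $b|\gamma\subseteq e_\xi$ for $\kappa$ many
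$\xi\in A$. For each such~$\xi$, \eqref{tails} gives
\begin{equation}\label{near}
b_j|\gamma\subseteq e_{\alpha(\xi,j)}\qquad\text{for all }j<m.
\end{equation}
In particular, all proper initial segments of~$b_j$ lie in~$\calT$.
Since $b_j$ differs from $e_\delta$ at infinitely many places, $b_j\notin\calT$.
So $b_j\in B$ and $S_{b_j}=\varphi(t_j)$.
Also, $b_j=b_k$ if and only if $t_j=t_k$.
The choice of~$\varphi$ now shows that
\[
w=r+\sum_{j<m}u_j\chi_{b_j}
\]
belongs to~$G^n$.

Given an open partition~$\calP$, choose $\gamma\in[\eta,\delta)$ such that each
$[b_j|\gamma]$ is contained in a cell of~$\calP$.
By \eqref{near} and Lemma~\ref{move}, $w_\xi\in w+N(\calP)^n$ for $\kappa$
many~$\xi$.
So $w$ is a cluster point of $(O_\xi:\xi<\kappa)$.
\end{proof}

Our second frame is built on a full binary tree.
Two tuples are called \emph{disjoint} if their sets of entries are disjoint.
We use the following theorem of Przymusi\'nski~\cite{Prz}.

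\begin{prop}\label{ncard}
Let $F$ be a closed subset of the $m$th power of the Cantor set.
Either $F$ contains $\cee$ pairwise disjoint tuples, or there is a countable set
that contains an entry of every tuple in~$F$.
\end{prop}

The induction on the number of factors in the next proof is the usual application
of this proposition; compare \cite[Lemma~3]{Sip}.

\begin{teo}\label{thm.bern}
Suppose that $\theta=\omega$, or that $\theta$ is infinite, $2^{<\theta}=\theta$
and $2^\theta=\theta^+$.
Then there is a Boolean group~$G$ such that $G^n$ has Lindel\"of number at
most~$\theta$ and $G^{n+1}$ contains a discrete family of $2^\theta$ non-empty
clopen sets.
\end{teo}

\begin{proof}
Let $X$ be the set of all functions from $\theta$ to~$2$.
There are $\theta$ cones.
Let $K$ be the set~$X$ with the topology that has the cones as a base.
A \emph{box} is a product of finitely many pairwise disjoint cones.
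Call a closed subset of~$K^m$, where $m\ge1$, \emph{large} if it is contained in a
box and contains $2^\theta$ pairwise disjoint tuples.

If a closed subset~$F$ of a box is not large, then some set of size at
most~$\theta$ contains an entry of every tuple in~$F$.
For $\theta=\omega$ this is Proposition~\ref{ncard}.
For $2^\theta=\theta^+$, take the entries of a maximal pairwise disjoint family of
tuples in~$F$.

List in type~$2^\theta$ all pairs $(F,(H_j)_{j<m})$ where $F\subseteq K^m$ is large
and the $H_j$ are hyperplanes.
At the step for such a pair fewer than $2^\theta$ points have been used, so we can
choose $(b_j)_{j<m}\in F$ with unused entries.
They are distinct, as $F$ lies in a box.
Put them into~$B$, set $S_{b_j}=H_j$, and reserve one further unused point
for~$T$.
At the end let $T=X\setminus B$.
This is a frame with $|T|=2^\theta$, and Lemma~\ref{discrete} applies to its
group~$G$.

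From now on $X$ carries the topology of the frame.
For a hyperplane~$H$ let $X_H=T\cup\{b\in B:S_b=H\}$.
We show by induction on~$m$ that, for every box $\prod_{j<m}U_j$ and all
hyperplanes~$H_j$, the space
\[
Y=\prod_{j<m}(U_j\cap X_{H_j})
\]
has Lindel\"of number at most~$\theta$.
This is clear for $m=0$.
Let $m>0$ and fix an open cover of~$Y$.
Let $O$ be the union of all products of $m$ cones whose trace on~$Y$ lies in a
member of the cover.
Then $O\cap Y$ is covered by at most $\theta$ members, and $Y\cap B^m\subseteq O$.
The set $F=\prod_{j<m}U_j\setminus O$ is closed in~$K^m$.
It is not large, since otherwise the tuple chosen for $(F,(H_j)_{j<m})$ would lie
in $F\cap Y\cap B^m$.
So $Y\setminus O$ is covered by at most $\theta$ sets of the form
$\{x\in Y:x_j=z\}$.
Each of these is empty or homeomorphic to a product of the same kind with $m-1$
factors.
This completes the induction.

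For each such~$Y$ and each choice of $u_j\in H_j^n$, the map
$x\mapsto\sum_{j<m}u_j\chi_{x_j}$ takes $Y$ into~$G^n$, and it is continuous by
Lemma~\ref{move}.
There are $\theta$ such maps, and we check that their images cover~$G^n$.
Write $w\in G^n$ as $\sum_{j<m}u_j\chi_{x_j}$ with distinct~$x_j$, and separate
the~$x_j$ by disjoint cones.
If $x_j\in B$, take $H_j=S_{x_j}$.
If $x_j\in T$, take any hyperplane containing the $n$ entries of~$u_j$.
Then $w$ is in the image of the corresponding map.
Hence $G^n$ has Lindel\"of number at most~$\theta$.
\end{proof}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{thm.L}, \ref{thm.con} and \ref{thm.lind}]
Assume $\mathrm{V=L}$.
The case $\kappa=\omega$ is the theorem of Comfort and Ross.
Every singular cardinal is a strong limit, so Theorem~\ref{thm.sing} decides both
kinds of products there.
Theorems \ref{thm.wc} and~\ref{thm.reg}, with $n=1$, decide the regular
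uncountable cardinals.
This proves Theorem~\ref{thm.L}.

By Theorem~\ref{thm.wc}, a weakly compact cardinal has the property in
Theorem~\ref{thm.con}.
By Theorem~\ref{thm.reg}, any cardinal with that property is weakly compact
in~$\mathrm L$.

Finally, Theorem~\ref{thm.lind} is the case $\theta=\omega$ of
Theorem~\ref{thm.bern}.
\end{proof}

\section{Proof of Lemma \ref{coherent}}

Todor\v cevi\'c~\cite{Tod87} proved that $\square(\kappa)$ holds whenever $\kappa$
is regular, uncountable and not weakly compact in~$\mathrm L$.
This means that there are clubs $C_\alpha\subseteq\alpha$, for non-zero limit
ordinals $\alpha<\kappa$, such that:
\begin{enumerate}
\item[(a)] $C_\alpha=C_\beta\cap\alpha$ whenever $\alpha<\beta$ is a limit point
of~$C_\beta$;
\item[(b)] no club $C\subseteq\kappa$ satisfies $C\cap\alpha=C_\alpha$ for all its
limit points $\alpha<\kappa$.
\end{enumerate}
We may assume that $0\in C_\alpha$ for every~$\alpha$.
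The construction below is a variant of his method of walks on ordinals.

\begin{proof}[Proof of Lemma~\ref{coherent}]
Let $e_0=\emptyset$, and let $e_{\beta+1}$ be $e_\beta$ followed by~$0$.
For a limit ordinal~$\beta$ and $\xi<\beta$, put
$\gamma=\min(C_\beta\setminus(\xi+1))$ and
\[
e_\beta(\xi)=
\begin{cases}
e_\gamma(\xi)+1&\text{if }\xi\in C_\beta,\\
e_\gamma(\xi)&\text{otherwise.}
\end{cases}
\]
For non-zero limit ordinals $\alpha<\beta$ there are two cases.
\begin{enumerate}
\item[(I)] $\alpha$ is a limit point of~$C_\beta$.
Then $e_\beta|\alpha=e_\alpha$, by~(a).
\item[(II)] $\alpha$ is not a limit point of~$C_\beta$.
Let $\lambda=\max(C_\beta\cap\alpha)$ and $\beta'=\min(C_\beta\setminus\alpha)$.
Then $\alpha\le\beta'<\beta$, the functions $e_\beta$ and $e_{\beta'}$ agree on
$(\lambda,\alpha)$, and $e_\beta(\lambda)=e_{\beta'}(\lambda)+1$.
\end{enumerate}

We prove $e_\beta|\alpha=^*e_\alpha$ by induction on~$\beta$ and, for
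fixed~$\beta$, on $\alpha\le\beta$.
Only case~(II) needs an argument.
On $[\lambda,\alpha)$ the functions $e_\beta$, $e_{\beta'}$ and $e_\alpha$ differ
at finitely many places.
Below~$\lambda$ we have $e_\beta|\lambda=^*e_\lambda=^*e_\alpha|\lambda$.
So the family is coherent.

Now fix a non-zero limit ordinal~$\alpha$.
We show by induction on $\beta\ge\alpha$ that the finitely supported function
$d_\beta=e_\beta|\alpha-e_\alpha$ either vanishes or has a positive last non-zero
value.
Again only case~(II) matters.
On $[\lambda,\alpha)$ the function $d_\beta$ is obtained from $d_{\beta'}$ by
adding~$1$ at~$\lambda$.
If $d_{\beta'}$ vanishes on $[\lambda,\alpha)$, then the last non-zero value
of~$d_\beta$ is $d_\beta(\lambda)=1$.
Otherwise the last non-zero value of~$d_{\beta'}$ occurs in $[\lambda,\alpha)$ and
is positive, and the same is then true of~$d_\beta$.
This completes the induction.
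It also shows that in case~(II) the functions $e_\alpha$ and $e_\beta$ differ
somewhere in $[\lambda,\alpha)$.

Suppose that $e:\kappa\to\omega$ witnesses triviality.
Two applications of Fodor's lemma give a stationary set~$A$ of limit ordinals and
$\eta\le\zeta<\min A$ such that, for all $\beta\in A$, the functions $e_\beta$
and~$e$ agree on $[\eta,\beta)$ and $\min(C_\beta\setminus\eta)=\zeta$.
Let $\alpha<\beta$ be in~$A$.
In case~(II) we would have $\lambda\ge\zeta\ge\eta$, so $e_\alpha$ and $e_\beta$
would differ in $[\eta,\alpha)$, where both agree with~$e$.
Hence case~(I) holds, and $C_\alpha=C_\beta\cap\alpha$.
But then $C=\bigcup_{\beta\in A}C_\beta$ contradicts~(b).
\end{proof}

\section{Final comments}

The size of the family in Theorem~\ref{thm.lind} is optimal.
Indeed, finite powers of a Lindel\"of group are $\omega$-narrow, so
Lemma~\ref{cell} applies to them.

Theorem~\ref{thm.lind} shows that the theorem of Comfort and Ross fails for squares
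at every $\kappa$ with $\omega<\kappa\le\cee$, whether regular or not.
Together with Theorem~\ref{thm.sing}, this shows that ZFC does not decide whether
finite products of groups preserve pseudo-$\aleph_\omega$-compactness.
They do under GCH, and they do not if $\cee>\aleph_\omega$.

Under GCH, Theorem~\ref{thm.bern} gives a counterexample at every infinite
successor cardinal.
The only cardinals that we then leave undecided are the inaccessible ones that are
weakly compact in~$\mathrm L$ but not weakly compact.

\begin{question}
Suppose that $\kappa$ is inaccessible and that finite products of groups preserve
pseudo-$\kappa$-compactness.
Is $\kappa$ weakly compact?
\end{question}

An arbitrary $\kappa$-Aronszajn tree does not suffice for the proof of
Theorem~\ref{thm.reg}.
We used coherence to ensure that the branches $b_0,\dots,b_{m-1}$ all leave the
tree at the same level.

Without GCH some smaller cardinals remain as well.
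The first is~$\omega_2$ in models where CH holds, $2^{\omega_1}>\omega_2$ and
$\omega_2$ is weakly compact in~$\mathrm L$.

\begin{question}
Let $\kappa$ be uncountable and not a strong limit.
Is there, in ZFC, a pseudo-$\kappa$-compact group whose square is not
pseudo-$\kappa$-compact?
\end{question}

\end{document}
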